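\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Odd values of a $q$-analogue of the Riemann zeta function: a short proof of the Jouhet--Mosaki theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification}: Primary 11J72; Secondary 33D15.}

\bigskip

\noindent{\small{\bf R\'esum\'e.} Soit $q$ l'inverse d'un entier diff\'erent de $0$ et de $\pm1$. Jouhet et Mosaki ont minor\'e le rang sur $\Q$ de la famille $1,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A-1)$ au moyen d'une transformation hyperg\'eom\'etrique d'Andrews. Nous retrouvons leur minoration sans aucune identit\'e hyperg\'eom\'etrique~: en chaque racine de l'unit\'e, les termes les plus singuliers se compensent deux \`a deux.}

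\bigskip

\noindent{\small{\bf Abstract.} Let $q$ be the reciprocal of an integer other than $0$ and $\pm1$, and let $\zeta_q(s)=\sum_{m\ge1}m^{s-1}q^m/(1-q^m)$. Jouhet and Mosaki bounded from below the rank over $\Q$ of $1,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A-1)$, and deduced that $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ are not all rational. Their proof rests on Andrews' multiple series transformation. We prove the same bound without any hypergeometric identity: at each root of unity, the most singular terms cancel in pairs. Nesterenko's linear independence criterion is the only substantial result quoted.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The numbers $\zeta(2),\zeta(4),\dots$ are transcendental, by the theorems of Euler and Lindemann. The arithmetic of $\zeta(3),\zeta(5),\dots$ has proved much harder. Ap\'ery \cite{Ap} showed that \emph{$\zeta(3)$ is irrational}. Rivoal \cite{Ri} and Ball and Rivoal \cite{BR} used well-poised series to show that \emph{the odd zeta values span an infinite-dimensional space over $\Q$}. See \cite{Zu} for a quantitative development of their method and \cite{FLSZ} for recent work.

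The same contrast appears for the $q$-analogue studied in \cite{KKW,Zu2},
$$\zeta_q(s)=\sum_{m\ge1}m^{s-1}\frac{q^m}{1-q^m}\qquad(0<|q|<1).$$
Its even values are essentially Eisenstein series, and their transcendence for algebraic $q$ follows from Nesterenko's theorem \cite{Ne2}. For the odd values, with $1/q\in\Z\setminus\{-1,1\}$, Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved that
\begin{equation}\label{krz}
\dim_\Q\bigl(\Q+\Q\zeta_q(3)+\Q\zeta_q(5)+\dots+\Q\zeta_q(A-1)\bigr)\ge\frac{4rA+A-4r^2}{\left(\frac{24}{\pi^2}+2\right)A+8r^2}
\end{equation}
for even $A$ and integers $1\le r\le A/2$. They also proposed a second series, for which they expected smaller denominators. Jouhet and Mosaki \cite{JM} proved this \emph{$q$-denominators conjecture} and obtained the following theorem, of which we give a simpler proof.

\begin{theo}[Jouhet--Mosaki]\label{main}
Let $1/q\in\Z\setminus\{-1,1\}$ and let $A\ge4$ be even. Put
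$$g(r;A)=\frac{4rA+A-4r^2}{\left(\frac{24}{\pi^2}+2\right)A-\frac{24}{\pi^2}+8r^2},\qquad g(A)=\max_{\substack{r\in\Z\\1\le r\le A/2}}g(r;A).$$
Then
$$\dim_\Q\bigl(\Q+\Q\zeta_q(3)+\Q\zeta_q(5)+\dots+\Q\zeta_q(A-1)\bigr)\ge g(A),$$
and $g(A)\sim\dfrac{\pi}{2\sqrt{\pi^2+12}}\sqrt A$ as $A\to\infty$.
\end{theo}

Since $\pi^2>9.82$, we have
$$g(6;86)=\frac{2006}{460+2040/\pi^2}>3,\qquad g(2;10)=\frac{74}{52+216/\pi^2}>1.$$
These inequalities give the two consequences drawn in \cite{JM}, for the same values of $q$.

\begin{coro}
Some three of the numbers $\zeta_q(3),\zeta_q(5),\dots,\zeta_q(85)$ form, together with $1$, a linearly independent family over $\Q$.
\end{coro}

\begin{theo}
The numbers $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ are not all rational.
\end{theo}

The proof in \cite{JM} is modelled on the work of Krattenthaler and Rivoal \cite{KR} on the classical denominators conjecture. A finite sum is first brought into very-well-poised form. Andrews' transformation \cite{An} then turns it into an $(A/2+1)$-fold sum. Finally the summand is split into three kinds of factors, whose derivatives are studied separately. Fischler and Zudilin \cite{FZ} later sharpened some numerical consequences by refining the independence criterion, but we know of no other proof of the $q$-denominators conjecture.

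Like \cite{KRZ} and \cite{JM}, we rely on Nesterenko's criterion \cite{Ne}, in the form given in \cite[Proposition~2]{KRZ}.

\begin{prop}\label{nest}
Let $v_1,\dots,v_m$ be real numbers, where $m\ge2$, and let $\alpha_1,\alpha_2>0$. Suppose that there are integers $z_{i,n}$ such that, as $n\to\infty$,
$$\Bigl|\sum_{i=1}^m z_{i,n}v_i\Bigr|=\exp\bigl(-\alpha_1n^2+o(n^2)\bigr),\qquad\max_i|z_{i,n}|\le\exp\bigl(\alpha_2n^2+o(n^2)\bigr).$$
Then $\dim_\Q(\Q v_1+\dots+\Q v_m)\ge1+\alpha_1/\alpha_2$.
\end{prop}

We keep the series proposed in \cite{KRZ} and used in \cite{JM}, and make two changes. First, we work in the base $p=1/q$ and expand the whole summand, very-well-poised factor included, in partial fractions. A residue computation then removes the unwanted values of $\zeta_q$. The constant term of the linear form is simply
$$-\sum_{s=1}^A\sum_{k=1}^n\frac1{(p^k-1)^s}\sum_{j=k}^nc_{s,j},$$
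where the $c_{s,j}$ are the partial fraction coefficients.

Second, we do not transform the inner sum, but examine it at one root of unity at a time. If the root has order $t$, only multiples $k$ of $t$ cause difficulty, and the range $k\le j\le n$ then splits into blocks on which $\lfloor j/t\rfloor$ is constant. Within a block, the most singular terms have \emph{identical} singular factors, and their regular factors cancel under the reflection $j\mapsto n-j$ modulo $t$. This one argument (Lemma~\ref{key}) replaces the reduction to very-well-poised form, Andrews' transformation and the study of the multiple sum.

Several ideas are borrowed. Looking for the saving in the tail sums over $j\ge k$ is the strategy of \cite{KR,JM}, and the estimates of Section~3.3 are essentially those of \cite{KRZ,JM}. In the theory of $q$-congruences, sums are cut into blocks at a root of unity by Guo and Zudilin \cite{GZ}, and reflected terms are cancelled modulo a cyclotomic polynomial by Guo and Schlosser \cite{GS}. Our contribution is to show that, after a rescaling, such a cancellation holds for all the coefficients of a multiple pole at once.

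Section~2 fixes the notation. Section~3 constructs and estimates the linear forms, and reduces Theorem~\ref{main} to a statement on their denominators. That statement is proved in Section~4.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix an even integer $A\ge4$ and an integer $r$ with $1\le r<A/2$. The letter $n$ denotes a positive integer, and is often omitted from the notation. We put $p=1/q$, so that $\zeta_q(s)=\sum_{m\ge1}m^{s-1}/(p^m-1)$. In infinite series and in estimates, $p$ is an integer with $|p|\ge2$, and implied constants depend only on $A$, $r$ and $p$. In statements about denominators, $p$ is an indeterminate, and $\ord_\omega$ is the order of vanishing at $p=\omega$ (negative at a pole).

We write $(a;p)_k=(1-a)(1-ap)\cdots(1-ap^{k-1})$ and
$$d_n(p)=\operatorname{lcm}(p-1,\dots,p^n-1)=\prod_{t=1}^n\Phi_t(p),$$
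where $\Phi_t$ is the $t$-th cyclotomic polynomial. Thus $d_n\in\Z[p]$ is monic, and its roots are the roots of unity of order at most $n$, all simple.

For real $q$ with $|q|<1$, the series $\sum_{m\ge1}|\log(1-q^m)|$ converges. Hence
\begin{equation}\label{bounded}
\log\prod_{m\in I}(1-q^m)=O(1)\quad\text{uniformly in }I\subset\{1,2,\dots\}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A very-well-poised series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on the index $i$ runs over the integers from $-rn$ to $n+rn$. Put
$$M=\frac{(A-2r)n}2+\frac A2-1,\qquad
\varepsilon_i=\begin{cases}-A&\text{if }0\le i\le n,\\ 1&\text{otherwise,}\end{cases}$$
and define
\begin{gather*}
R(T)=R(T;p)=T^M(p^nT^2-1)\prod_i(p^iT-1)^{\varepsilon_i},\\
F(T)=(p;p)_n^{A-2r}R(T),\qquad S_n=\sum_{k\ge1}F(p^k).
\end{gather*}
By \eqref{term} below, $S_n$ is $q^{n(r-1)}$ times the series $\tilde S_n(q)$ of \cite{KRZ,JM}.

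The property of $R$ on which the proof rests is the reflection formula
\begin{equation}\label{refl}
R(p^{-n}/T;p)=-R(T;p),
\end{equation}
valid for every $p\ne0$, roots of unity included. To check it, note that
\begin{equation}\label{eps}
\varepsilon_{n-i}=\varepsilon_i,\qquad\sum_i\varepsilon_i=-2(M+1),\qquad\sum_ii\varepsilon_i=-n(M+1).
\end{equation}
The substitution $T\mapsto p^{-n}/T$ therefore multiplies the three factors of $R$ by $(p^nT^2)^{-M}$, $-(p^nT^2)^{-1}$ and $(p^nT^2)^{M+1}$ respectively.

We also introduce the integers
$$\kappa_j=\frac A2\,j(n-j)+\frac{rn(rn+1)}2,\qquad\kappa=\max_{0\le j\le n}\kappa_j,$$
the proposed common denominator
$$D_n=(A-1)!\,p^\kappa d_n(p)^{A-1},$$
and the constants
$$\sigma=\frac{r(A-2r)}2,\qquad\tau=\frac A8+\frac{r^2}2,\qquad\delta=\tau+\frac{3(A-1)}{\pi^2}.$$
Note that $\kappa=\tau n^2+O(n)$. In this section we establish the following facts.
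\begin{itemize}
\item Lemma~\ref{linear}: $S_n=P_0+P_3\zeta_q(3)+P_5\zeta_q(5)+\dots+P_{A-1}\zeta_q(A-1)$, with explicit $P_\ell\in\Q(p)$ depending on $n$.
\item Lemma~\ref{small}: $|S_n|=|p|^{-\sigma n^2+o(n^2)}$.
\item Lemma~\ref{height}: $|P_\ell|\le|p|^{\tau n^2+o(n^2)}$.
\item Lemma~\ref{sizeD}: $|D_n|=|p|^{\delta n^2+o(n^2)}$.
\end{itemize}
Together they reduce Theorem~\ref{main} to the assertion
\begin{equation}\label{goal}
D_nP_\ell\in\Z[p]\qquad(\ell=0,3,5,\dots,A-1).
\end{equation}
Indeed, assume \eqref{goal}. If $\sigma>\delta$, we apply Proposition~\ref{nest} to $D_nS_n$, with $\alpha_1=(\sigma-\delta)\log|p|$ and $\alpha_2=(\tau+\delta)\log|p|$. The dimension is then at least
$$1+\frac{\sigma-\delta}{\tau+\delta}=\frac{\sigma+\tau}{\tau+\delta}=g(r;A).$$
If $\sigma\le\delta$, this number is at most $1$ and the bound is trivial. The value $r=A/2$, excluded above, is trivial too, since $g(A/2;A)<(A^2+A)/(2A^2)<1$.

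For the behaviour of $g(A)$, put $B=2A+24(A-1)/\pi^2$. Then $g(r;A)$ differs from $4rA/(B+8r^2)$ by at most $1/2$. The latter quotient is at most $A/\sqrt{2B}$, and is asymptotic to this bound for $r=\lfloor\sqrt{B/8}\rfloor$. Hence $g(A)\sim A/\sqrt{2B}\sim\pi\sqrt A/(2\sqrt{\pi^2+12})$.

\subsection{Linear combinations of odd $q$-zeta values}

We have $F(0)=0$, and so $F(\infty)=0$ by \eqref{refl}. The partial fraction expansion of $F$ therefore reads
\begin{equation}\label{pf}
F(T)=\sum_{s=1}^A\sum_{j=0}^n\frac{c_{s,j}}{(p^jT-1)^s},
\end{equation}
where $c_{s,j}\in\Q(p)$ is the coefficient of $(u-1)^{-s}$ in the Laurent expansion of $F(p^{-j}u)$ at $u=1$. Define rational numbers $\gamma_{s,\ell}$ by the polynomial identity $\binom{m-1}{s-1}=\sum_{\ell=1}^s\gamma_{s,\ell}\,m^{\ell-1}$, and note that $(s-1)!\,\gamma_{s,\ell}\in\Z$.

\begin{lem}\label{linear}
We have $S_n=P_0+P_3\zeta_q(3)+P_5\zeta_q(5)+\dots+P_{A-1}\zeta_q(A-1)$, where
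\begin{equation}\label{P}
P_0=-\sum_{s=1}^A\sum_{k=1}^n\frac1{(p^k-1)^s}\sum_{j=k}^nc_{s,j},\qquad
P_\ell=\sum_{s=\ell}^A\gamma_{s,\ell}\sum_{j=0}^nc_{s,j}\quad(\ell\ge1).
\end{equation}
\end{lem}

\begin{proof}
Consider the polynomial
$$Q(m)=\sum_{s,j}c_{s,j}\binom{m-1}{s-1}=\sum_{\ell=1}^AP_\ell\,m^{\ell-1}.$$
From $(u-1)^{-s}=\sum_{m\ge1}\binom{m-1}{s-1}u^{-m}$ for $|u|>1$, we get
$$\sum_{k\ge1}\frac1{(p^{j+k}-1)^s}=\sum_{m\ge1}\binom{m-1}{s-1}\frac1{p^m-1}-\sum_{k=1}^j\frac1{(p^k-1)^s},$$
all series being absolutely convergent. So \eqref{pf} gives
$$S_n=P_0+\sum_{m\ge1}\frac{Q(m)}{p^m-1}=P_0+\sum_{\ell=1}^AP_\ell\,\zeta_q(\ell).$$
Now $P_1=Q(0)=-F(0)=0$. Moreover, with $G(u)=\sum_{j=0}^nF(p^{-j}u)$, the binomial theorem gives
$$Q(m)=\Res_{u=1}\,u^m\,G(u)\frac{du}u\qquad(m\in\Z).$$
By \eqref{refl} we have $G(1/u)=-G(u)$, so the form $G(u)\,du/u$ is invariant under $u\mapsto1/u$. Thus $Q(-m)=Q(m)$, which means that $P_\ell=0$ for even $\ell\ge2$.
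\end{proof}

\subsection{Arithmetic properties of the $P_\ell$}

Put $u=1+x$. For $m\ne0$ we have $p^mu-1=(p^m-1)(1+\lambda_mx)$, where $\lambda_m=1/(1-p^{-m})$. Substituting this in the definition of $F$, we obtain for $0\le j\le n$
\begin{equation}\label{local}
x^AF(p^{-j}u)=\pm\,p^{-\kappa_j}C_j(p)\,(p^{n-j}u^2-p^j)\,u^M\prod_{i\ne j}(1+\lambda_{i-j}x)^{\varepsilon_i},
\end{equation}
where
$$C_j(p)=\frac{(p;p)_n^{A-2r}\,(p^{j+1};p)_{rn}\,(p^{n-j+1};p)_{rn}}{(p;p)_j^A\,(p;p)_{n-j}^A}.$$
The power of $p$ comes from writing $p^{i-j}-1=p^{i-j}(1-p^{j-i})$ for $i<j$, since
$$j(M+1)+\sum_{i<j}(j-i)\varepsilon_i=j(M+1)-\frac{Aj(j+1)}2+rnj+\frac{rn(rn+1)}2=\kappa_j.$$
The coefficient of $x^{A-s}$ in \eqref{local} is $c_{s,j}$.

\begin{lem}\label{ring}
The rational functions $p^\kappa P_0$ and $(A-1)!\,p^\kappa P_\ell$ belong to $\Z[p,1/d_n(p)]$.
\end{lem}

\begin{proof}
By the definition of $F$, the function $x^AF(p^{-j}u)$ is an element of $\Z[p,1/p][x]$ divided by factors $(p^m-1)+p^mx$ with $0<|m|\le n$. The constant terms of these factors are units of $\Z[p,1/p,1/d_n]$, so $c_{s,j}$ belongs to this ring. Neither $C_j$ nor any $\lambda_m$ has a pole at $p=0$, so by \eqref{local} neither has $p^\kappa c_{s,j}$. Thus $p^\kappa c_{s,j}\in\Z[p,1/d_n]$, and the lemma follows from \eqref{P}.
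\end{proof}

\subsection{Asymptotic estimates}

\begin{lem}\label{small}
We have $|S_n|=|p|^{-\sigma n^2+O(n)}$ as $n\to\infty$.
\end{lem}

\begin{proof}
The terms $F(p^k)$ with $1\le k\le rn$ vanish. For $k>rn$, extracting the powers of $p$ with the help of \eqref{eps} gives
\begin{equation}\label{term}
F(p^k)=q^{n(r-1)+kM}\theta_k,\qquad\theta_k=(q;q)_n^{A-2r}(1-q^{n+2k})\prod_i(1-q^{k+i})^{\varepsilon_i}.
\end{equation}
By \eqref{bounded}, $\theta_k$ lies between two positive constants independent of $k$ and $n$. Hence
$$S_n=q^{n(r-1)+(rn+1)M}\bigl(\theta_{rn+1}+O(|q|^M)\bigr).$$
It remains to note that $M\to\infty$ and $(rn+1)M=\sigma n^2+O(n)$.
\end{proof}

\begin{lem}\label{height}
For $\ell=0,3,5,\dots,A-1$ we have $|P_\ell|\le|p|^{\tau n^2+O(n)}$.
\end{lem}

\begin{proof}
Counting degrees gives $C_j(p)=\pm p^{2\kappa_j-rn}C_j(q)$, and $C_j(q)=O(1)$ by \eqref{bounded}. Also $|\lambda_m|\le2$. On the disc $|x|\le1/(4n)$, the expression $u^M\prod_{i\ne j}(1+\lambda_{i-j}x)^{\varepsilon_i}$ is therefore a product of $O(n)$ holomorphic factors of the form $1+O(1/n)$, and so is bounded. Thus \eqref{local} is $O(|p|^{\kappa_j-rn+n})=O(|p|^\kappa)$ on this disc. Cauchy's inequality gives $c_{s,j}=O(n^A|p|^\kappa)$, and \eqref{P} gives $P_\ell=O(n^{A+2}|p|^\kappa)$.
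\end{proof}

\begin{lem}\label{sizeD}
We have $|D_n|=|p|^{\delta n^2+o(n^2)}$.
\end{lem}

\begin{proof}
By M\"obius inversion and \eqref{bounded},
$$\log|\Phi_t(p)|=\sum_{m\mid t}\mu(t/m)\log|p^m-1|=\varphi(t)\log|p|+O(1).$$
We conclude with the classical estimate $\sum_{t\le n}\varphi(t)\sim3n^2/\pi^2$ for Euler's function.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The $q$-denominators conjecture}

Only \eqref{goal} remains to be proved. It is contained in the following statement.

\begin{theo}\label{denom}
We have $p^\kappa d_n(p)^{A-1}P_0\in\Z[p]$, and
$$(A-1)!\,p^\kappa d_n(p)^{A-1-\ell}P_\ell\in\Z[p]\qquad(\ell=3,5,\dots,A-1).$$
\end{theo}

The first assertion is the counterpart, in our normalisation, of \cite[Th\'eor\`eme~4.1]{JM}. The second corresponds to the refinement stated without proof in \cite[Remarque~4.2]{JM}.

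\subsection{A sufficient condition}

Let $\omega$ be a root of unity of order $t$, with $1\le t\le n$. Consider, for $1\le s\le A$, the inequalities
\begin{align}
\ord_\omega c_{s,j}&\ge s-A&&(0\le j\le n),\label{one}\\
\ord_\omega\sum_{j=k}^nc_{s,j}&\ge s-A+1&&(0\le k\le n,\ t\mid k).\label{tail}
\end{align}

\begin{lem}\label{suff}
If \eqref{one} and \eqref{tail} hold for every such $\omega$, then Theorem~\ref{denom} holds.
\end{lem}

\begin{proof}
Consider the term of index $(s,k)$ in the formula \eqref{P} for $P_0$. If $t\nmid k$, then $\omega^k\ne1$, and by \eqref{one} this term has order at least $s-A\ge1-A$. If $t\mid k$, then by \eqref{tail} it has order at least $-s+(s-A+1)=1-A$. Thus $\ord_\omega P_0\ge1-A$. For $\ell\ge3$, the case $k=0$ of \eqref{tail} gives $\ord_\omega P_\ell\ge\ell+1-A$.

The expressions in Theorem~\ref{denom} therefore have no pole at any root of $d_n$. They lie in $\Z[p,1/d_n]$ by Lemma~\ref{ring}, and $d_n$ is monic, so they lie in $\Z[p]$.
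\end{proof}

\subsection{The key lemma}

\begin{lem}\label{key}
The inequalities \eqref{one} and \eqref{tail} hold for every root of unity $\omega$ of order $t\le n$.
\end{lem}

\begin{proof}
Congruences between indices are taken modulo $t$. Put $N=\lfloor n/t\rfloor$, and cut $\{0,\dots,n\}$ into the $N+1$ blocks
$$I_b=\{j:0\le j\le n,\ \lfloor j/t\rfloor=b\}\qquad(0\le b\le N).$$
If $t\mid k$, then $\{k,\dots,n\}$ is a union of blocks.

\medskip
\noindent\emph{Step 1: rescaling.} Let $\mathcal O\subset\C(p)$ be the ring of rational functions without pole at $\omega$, and let $\mathcal L=\mathcal O[[X]][1/X]$ be the ring of formal Laurent series over $\mathcal O$. Put
$$h=p-\omega,\qquad u=1+hX,\qquad e=2rN-A(N+1).$$
The coefficient of $X^{-s}$ in $F(p^{-j}u)$ is $h^{-s}c_{s,j}$. The factor $F/R=(p;p)_n^{A-2r}$ has order $(A-2r)N=-A-e$ at $\omega$. So it suffices to prove that, for all $j$ and $b$,
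\begin{equation}\label{claim}
R(p^{-j}u)\in h^e\mathcal L\qquad\text{and}\qquad\sum_{j\in I_b}R(p^{-j}u)\in h^{e+1}\mathcal L.
\end{equation}

\medskip
\noindent\emph{Step 2: counting the vanishing factors.} Write $R(p^{-j}u)=U_jV_j$, where
\begin{align*}
U_j(p,u)&=(p^{-j}u)^M(p^{n-2j}u^2-1)\prod_{i\not\equiv j}(p^{i-j}u-1)^{\varepsilon_i},\\
V_j(p,u)&=\prod_{i\equiv j}(p^{i-j}u-1)^{\varepsilon_i}.
\end{align*}
Consider a factor $p^mu-1=(p^m-1)+hp^mX$. If $t\nmid m$, it is a unit of $\mathcal L$, congruent to $\omega^m-1$ modulo $h$. If $t\mid m$, it is $h$ times a unit: it equals $hX$ when $m=0$, and otherwise $\omega$ is a simple zero of $p^m-1$. Therefore
\begin{equation}\label{UV}
U_j\in U_j(\omega,1)+h\mathcal L,\qquad V_j\in h^{e_j}\mathcal L,\qquad\text{where }e_j=\sum_{i\equiv j}\varepsilon_i.
\end{equation}
A residue class has at least $rN$ elements in each of the intervals $[-rn,-1]$ and $[n+1,n+rn]$. It has at most one element in each block, hence at most $N+1$ in $[0,n]$. Thus $e_j\ge e$, which proves the first half of \eqref{claim}.

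\medskip
\noindent\emph{Step 3: a common singular factor.} Fix a block $I_b$. Modulo $h^{e+1}\mathcal L$, only the indices in
$$J=\{j\in I_b:e_j=e\}$$
contribute to the sum in \eqref{claim}, and we may assume that $J$ is not empty. For $j\in J$, all the counts in Step~2 are equalities. So the class of $j$ meets every block exactly once, and has exactly $rN$ elements in each of the two outer intervals. As $j$ itself lies in $I_b$, this gives
$$V_j=\prod_{m=-rN}^{N+rN}(p^{(m-b)t}u-1)\bigg/\prod_{m=0}^N(p^{(m-b)t}u-1)^{A+1}.$$
The right-hand side does not depend on $j$; call it $V$. By \eqref{UV},
\begin{equation}\label{reduced}
\sum_{j\in I_b}R(p^{-j}u)\equiv V\sum_{j\in J}U_j(\omega,1)\pmod{h^{e+1}\mathcal L}.
\end{equation}

\medskip
\noindent\emph{Step 4: reflection.} Let $j\in J$. Since $\varepsilon_{n-i}=\varepsilon_i$, we have $e_{n-j}=e_j=e$, so the class of $n-j$ also meets every block exactly once. Let $j'$ be its element in $I_b$. Then $j\mapsto j'$ is an involution of $J$.

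Now regard $u$ as a free variable and set $p=\omega$. We have $V(\omega,u)=(u-1)^e$. Since $j+j'\equiv n$, formula \eqref{refl} gives $R(\omega^{-j'}/u;\omega)=-R(\omega^{-j}u;\omega)$, that is,
$$(1/u-1)^e\,U_{j'}(\omega,1/u)=-(u-1)^e\,U_j(\omega,u).$$
The integer $e$ is even. Dividing by $(u-1)^e$ and setting $u=1$, we find $U_{j'}(\omega,1)=-U_j(\omega,1)$. The sum over $J$ in \eqref{reduced} thus equals its own negative, and so vanishes. This proves the second half of \eqref{claim}.
\end{proof}

Lemmas~\ref{suff} and~\ref{key} give Theorem~\ref{denom}, hence \eqref{goal}. The proof of Theorem~\ref{main} is complete.

\begin{rem}
Each outer interval contains at least $\lfloor rn/t\rfloor$ elements of every class, and Steps 2--4 remain valid with this number in place of $rN$, also in the definition of $e$. The right-hand sides of \eqref{one} and \eqref{tail} may therefore be increased by $\nu_t=2(\lfloor rn/t\rfloor-r\lfloor n/t\rfloor)$. Consequently \eqref{goal} still holds when $D_n$ is divided by $\prod_{t\le n}\Phi_t(p)^{\nu_t}$. Theorem~\ref{main} does not require this further saving.
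\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{An} G.~E. Andrews, \emph{Problems and prospects for basic hypergeometric functions}, in: Theory and Application of Special Functions (R.~Askey, ed.), Academic Press, New York, 1975, 191--224.

\bibitem{Ap} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque {\bf 61} (1979), 11--13.

\bibitem{BR} K. Ball and T. Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. {\bf 146} (2001), 193--207.

\bibitem{FLSZ} S. Fischler, L. Lai, J. Sprang and W. Zudilin, \emph{Many more odd zeta values are irrational}, preprint (2026), arXiv:2611.16156.

\bibitem{FZ} S. Fischler and W. Zudilin, \emph{A refinement of Nesterenko's linear independence criterion with applications to zeta values}, Math. Ann. {\bf 347} (2010), 739--763.

\bibitem{GS} V.~J.~W. Guo and M.~J. Schlosser, \emph{Some $q$-supercongruences from transformation formulas for basic hypergeometric series}, Constr. Approx. {\bf 53} (2021), 155--200; arXiv:1812.06324.

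\bibitem{GZ} V.~J.~W. Guo and W. Zudilin, \emph{A $q$-microscope for supercongruences}, Adv. Math. {\bf 346} (2019), 329--358.

\bibitem{JM} F. Jouhet and E. Mosaki, \emph{Irrationalit\'e aux entiers impairs positifs d'un $q$-analogue de la fonction z\^eta de Riemann}, Int. J. Number Theory {\bf 6} (2010), 959--988; arXiv:0712.1762 (whose numbering we follow).

\bibitem{KKW} M. Kaneko, N. Kurokawa and M. Wakayama, \emph{A variation of Euler's approach to values of the Riemann zeta function}, Kyushu J. Math. {\bf 57} (2003), 175--192.

\bibitem{KR} C. Krattenthaler and T. Rivoal, \emph{Hyperg\'eom\'etrie et fonction z\^eta de Riemann}, Mem. Amer. Math. Soc. {\bf 186} (2007), no.~875.

\bibitem{KRZ} C. Krattenthaler, T. Rivoal and W. Zudilin, \emph{S\'eries hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la fonction z\^eta et s\'eries d'Eisenstein}, J. Inst. Math. Jussieu {\bf 5} (2006), 53--79; arXiv:math/0311033 (whose numbering we follow).

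\bibitem{Ne} Yu.~V. Nesterenko, \emph{On the linear independence of numbers}, Moscow Univ. Math. Bull. {\bf 40} (1985), no.~1, 69--74.

\bibitem{Ne2} Yu.~V. Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. {\bf 187} (1996), 1319--1348.

\bibitem{Ri} T. Rivoal, \emph{La fonction z\^eta de Riemann prend une infinit\'e de valeurs irrationnelles aux entiers impairs}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 331} (2000), 267--270.

\bibitem{Zu} W. Zudilin, \emph{Arithmetic of linear forms involving odd zeta values}, J. Th\'eor. Nombres Bordeaux {\bf 16} (2004), 251--291.

\bibitem{Zu2} W. Zudilin, \emph{Diophantine problems for $q$-zeta values}, Math. Notes {\bf 72} (2002), 858--862; arXiv:math/0206179.

\end{thebibliography}

\end{document}
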